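\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon^\star}
\newcommand{\Poi}{\mathsf{Poi}}

\title{Sample Amplification for Arbitrary Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample amplification is the task of turning $n$ i.i.d.\ samples from an unknown distribution into $n+m$ samples that look i.i.d. For $d$-dimensional exponential families, $m\asymp n/\sqrt d$ was known to be achievable for large $n$ under continuity and moment assumptions. We prove that \emph{every} $d$-dimensional exponential family can be amplified with total variation error $O(m\sqrt{d\log d}/n)$ once $n\gtrsim d\log d$, with absolute constants. The logarithm disappears for all products of one-parameter families, and under a third moment bound. In general it cannot be replaced by a constant: some families only allow $m=O(n/\sqrt{d\log\log\log d})$, however large $n$ is.
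\end{abstract}

\section{Introduction}

How many samples can be added to a dataset without a verifier who knows the true distribution noticing? Axelrod, Garg, Sharan and Valiant \cite{AGSV} formalized this question as \emph{sample amplification}. For a class $\cP$ of distributions on $\cX$, the minimax error is
\[
\eps(\cP,n,m)=\inf_{\Phi}\ \sup_{P\in\cP}\ \big\|P^{\otimes n}\circ\Phi^{-1}-P^{\otimes(n+m)}\big\|_{\rm TV},
\]
where $\Phi$ ranges over randomized maps $\cX^n\to\cX^{n+m}$.

Axelrod, Garg, Han, Sharan and Valiant \cite{AGHSV} developed a theory for exponential families. Suppose that the $d$-dimensional sufficient statistic has a Lebesgue density, and that its standardized third moment is at most $M$ at every parameter. Their Theorem 4.5 then gives
\begin{equation}\label{eq:old}
\eps(\cP,n,m)\le \frac{C(d,M)}{\sqrt n}+\frac{m\sqrt d}{n}
\end{equation}
for an unspecified $C(d,M)$. Their Theorem 4.6 improves the first term for products of continuous one-parameter families with bounded standardized tenth moments. Both proofs use a central limit theorem in total variation. They do not apply to discrete families, or to statistics that lie on a lower-dimensional surface, and their constants depend on the family.

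The statement one would like is that
\begin{equation}\label{eq:ideal}
\eps(\cP,n,m)\le C\,m\sqrt d/n\quad\text{for every $d$-dimensional exponential family,}
\end{equation}
with $C$ absolute, at least when $n$ is large in terms of $d$. We show that \eqref{eq:ideal} is true up to a factor $\sqrt{\log d}$, and false as stated. Our contributions are the following; see also Table~\ref{tab}.

\begin{enumerate}
\item \textbf{Amplification without assumptions.} Every $d$-dimensional exponential family has $\eps\le Cm\sqrt{d\log(2d)}/n$ for $n\ge Cd\log(2d)$ (Theorem~\ref{thm:main}). The proof turns a quantized sufficient statistic into an estimator with small $\chi^2$ risk.

\item \textbf{The sharp rate.} The bound \eqref{eq:ideal} holds for all $n$ for every product of one-parameter families. It also holds under the third moment bound alone, for an explicit range of $n$ (Theorem~\ref{thm:moment}). This removes both the continuity assumption and the first term of \eqref{eq:old}.

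\item \textbf{Minimax lower bounds.} The bound \eqref{eq:ideal} fails by a factor $\sqrt{\log\log\log d}$ for a family on a finite set, for all $n\ge d^3$ (Theorem~\ref{thm:lower}). Some families cannot be amplified by even one sample when $n<d/3$ (Theorem~\ref{thm:linear}), so the range of $n$ in our upper bound is optimal up to its logarithm.
\end{enumerate}

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Exponential family & Error bound in \cite{AGHSV} & This paper\\
\midrule
Arbitrary & none & $O(m\sqrt{d\log(2d)}/n)$, for $n\gtrsim d\log(2d)$\\
Third moment $\le M$ & \eqref{eq:old}, if continuous & $O(m\sqrt d/n)$, for $n\gtrsim dM^4$\\
Product of $d$ one- & $O_{\cP}(d/n^2+m\sqrt d/n)$, if con- & $O(m\sqrt d/n)$, for all $n$\\
\quad parameter families & \quad tinuous with tenth moments & \\
\bottomrule
\end{tabular}
\caption{Upper bounds. All hidden constants in the last column are absolute.}\label{tab}
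\end{table}

\section{Connections, limitations and future work}

We do not determine the exact worst-case rate. For $n\ge d^3$, the largest amplification available in all $d$-dimensional families lies between $n/\sqrt{d\log d}$ and $n/\sqrt{d\log\log\log d}$, up to constants. Closing this gap is the main problem left open. Our upper bounds are also purely statistical, and we make no claim of computational efficiency.

\textbf{Connections with other statistical notions.} The quantity $\eps$ is Le Cam's deficiency between $n$ and $n+m$ observations. Le Cam \cite{LC74} bounded it by order $\sqrt{m/n}$ in finite-dimensional models. Helgeland \cite{Hel} and Mammen \cite{Mam} obtained the order $m/n$, the former for one-parameter exponential families and the latter under dimensionality conditions that cover finite-dimensional ones; see \cite{Wik} for an account. Inserting estimated samples at random positions goes back to Helgeland. To our knowledge, these works do not give a near-optimal dependence on $d$ that is uniform over families. More recently, \cite{FKMT} applied discrete and Gaussian amplifiers to data-dependent estimation, and \cite{BCM} proved amplification lower bounds for linear classes of Boolean functions.

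We use several known tools: $\rho$-estimators \cite{BB}, confidence sets from split likelihood ratios \cite{WRB}, barycentric spanners \cite{AK}, and moment-matching priors \cite{LNS,WY}. Approximate sufficiency has been used for data compression \cite{HT} and for testing \cite{BJ}.

\textbf{Organization.} Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:upper} and~\ref{sec:lower} present the upper and lower bounds, and Section~\ref{sec:disc} compares amplification with learning. The remaining proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive absolute constants that may change from line to line, and $n,m,d\ge1$. A \emph{$d$-dimensional exponential family} is a class
\[
dP_\theta=\exp\big(\theta^\top T(x)-A(\theta)\big)\,d\mu(x),\qquad\theta\in\Theta\subseteq\R^d,
\]
on a standard Borel space. The measure $\mu$ and the statistic $T$ are arbitrary, and $\Theta$ is any set on which $A$ is finite. When $\mathrm{Cov}_\theta(T)$ exists and is invertible, put $Z_\theta=\mathrm{Cov}_\theta(T)^{-1/2}(T-\E_\theta T)$.

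The error $\eps$ is nondecreasing in $m$. Applying an amplifier $j$ times, each time to the first $n$ current samples, shows that $\eps(\cP,n,jm)\le j\,\eps(\cP,n,m)$. Hence for all $m,m_0\ge1$,
\begin{equation}\label{eq:subadd}
\eps(\cP,n,m)\ge\tfrac12\min\{1,m/m_0\}\,\eps(\cP,n,m_0).
\end{equation}

We use the shuffling method of \cite{AGHSV}. Their Lemma 5.8 states that a random permutation of $n'$ draws from $P$ and $m$ independent draws from $Q$ has $\chi^2$-divergence at most $(1+\frac{m}{n'+m}\chi^2(Q\|P))^m-1$ from $P^{\otimes(n'+m)}$. Conditioning on the first half of the data and applying Pinsker's inequality, as in their Theorem 5.5, gives the following.

\begin{lemma}[\cite{AGHSV}]\label{lem:shuffle}
Let $P=\prod_jP_j$. Let the estimators $\widehat P_j$ and the event $E$ depend on the first $\lfloor n/2\rfloor$ samples. Independently for each $j$, shuffle $m$ draws from $\widehat P_j$ into the $j$-th components of the remaining samples. The distance from the result to $P^{\otimes(n+m)}$ is at most
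\[
\Prob(E^c)+\Big(\frac{m^2}{n}\sum_j\E\big[\chi^2(\widehat P_j\|P_j)\mathbf 1_E\big]\Big)^{1/2}.
\]
\end{lemma}

\section{Sample amplification via approximate sufficiency}\label{sec:upper}

\subsection{The general idea}

Lemma~\ref{lem:shuffle} needs an estimator that almost never puts mass where $P$ has very little. Accuracy in Hellinger distance does not ensure this. The next lemma shows that unbiasedness does, if one takes the geometric mean of two independent copies. Its first inequality is due to Csisz\'ar \cite{Csi}.

\begin{lemma}\label{lem:two}
Let $P$ have a positive mass function $p$ on a finite set. Let $Y$ be a symmetric function of $X^n\sim P^{\otimes n}$, with entropy $H(Y)$, and let $Y'$ be an independent copy. Put $\tilde p_y(x)=\Prob(X_1=x\mid Y=y)$. Then
\[
D_{\rm KL}(\tilde p_y\|p)\le\frac1n\log\frac1{\Prob(Y=y)},\qquad
\E\sum_x\frac{\big(\sqrt{\tilde p_Y(x)\tilde p_{Y'}(x)}-p(x)\big)^2}{p(x)}\le\frac{2H(Y)}n .
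\]
\end{lemma}

\begin{proof}
The law of $X^n$ given $Y=y$ has divergence $\log(1/\Prob(Y=y))$ from $P^{\otimes n}$, and all its marginals equal $\tilde p_y$. Superadditivity of divergence from a product measure gives the first bound. Since $\E\tilde p_Y=p$, at each $x$ we have
\[
\E\big(\sqrt{\tilde p_Y\tilde p_{Y'}}-p\big)^2/p=2p-2\big(\E\sqrt{\tilde p_Y}\big)^2=2\,\mathrm{Var}\sqrt{\tilde p_Y}\le2\,\E\big(\sqrt{\tilde p_Y}-\sqrt p\big)^2 .
\]
Sum over $x$, and use $\sum_x(\sqrt{\tilde p_y}-\sqrt p)^2\le D_{\rm KL}(\tilde p_y\|p)$ and the first bound.
\end{proof}

If $Y$ is sufficient, then $\tilde p_y$ does not depend on $P$ and is a genuine estimator. A sufficient statistic of small entropy therefore gives an amplifier. In a general exponential family, however, $\sum_iT(X_i)$ may determine the whole sample up to order. We will round it, so that it is nearly sufficient and has entropy $O(d\log d)$.

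\subsection{General theory for exponential families}

\begin{theorem}\label{thm:main}
Every $d$-dimensional exponential family satisfies
\[
\eps(\cP,n,m)\le C\,\frac{m\sqrt{d\log(2d)}}{n}\qquad\text{for } n\ge Cd\log(2d).
\]
More generally, let $\cP=\prod_j\cP_j$ be a finite product of exponential families of dimensions $d_j$. If $n\ge C\max_jd_j\log(2d_j)$, then $\eps(\cP,n,m)\le C\frac mn\big(\sum_jd_j\log(2d_j)\big)^{1/2}$.
\end{theorem}

Taking all $d_j=1$ gives \eqref{eq:ideal} for every product of $d$ one-parameter families. No condition on $n$ remains, because the bound is trivial for bounded $n$. This matches the lower bound of \cite[Theorem 6.5]{AGHSV} whenever its two-point hypothesis holds.

\begin{theorem}\label{thm:moment}
If a $d$-dimensional exponential family has $\sup_\theta\E_\theta\|Z_\theta\|_2^3\le M$, then $\eps(\cP,n,m)\le Cm\sqrt d/n$ for $n\ge CdM^4$.
\end{theorem}

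For a full, minimal, continuous family and large $n$, \cite[Theorem 6.3]{AGHSV} gives $\eps(\cP,n,\lceil n/\sqrt d\rceil)\ge c$. By \eqref{eq:subadd}, $\eps(\cP,n,m)\ge c\min\{1,m\sqrt d/n\}$ for every $m\ge1$. For such families, Theorem~\ref{thm:moment} is therefore sharp in $m$, $n$ and $d$.

Both theorems follow from an estimation result. It is enough to prove this on finite sample spaces, since nothing in it depends on their size.

\begin{proposition}\label{prop}
Consider a $d$-dimensional exponential family on a finite set, with positive mass functions, and let $D=d\log(2d)$. There is an estimator $q:\cX\to[0,\infty)$, based on $4n$ samples, such that for every $P_\theta$ with mass function $p$:
\begin{enumerate}
\item[(a)] $\E\sum_x(q(x)-p(x))^2/p(x)\le CD/n$;
\item[(b)] if $n\ge CD$, then $\Prob(\sum_xq(x)<1/2)\le e^{-d}$;
\item[(c)] if $\E_\theta\|Z_\theta\|_2^3\le M$ and $n\ge CdM^4$, then (a) holds with $d$ in place of $D$.
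\end{enumerate}
\end{proposition}

The estimator uses four batches of $n$ samples. The first gives a pilot estimate, and the second a convex confidence set of log-densities. The width of this set at $x$ splits $\cX$ into three parts. Where the width is at most $1$, we use the pilot. Where it exceeds a polynomial in $d$, we output zero; convexity shows that this part has probability $O(D/n)$. In between, a statistic rounded to polynomial precision is nearly sufficient, and we apply Lemma~\ref{lem:two} to the last two batches.

\section{Minimax lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every sufficiently large $d$ there is a $d$-dimensional exponential family $\cP$ on a finite set such that, for all $n\ge d^3$,
\[
\eps(\cP,n,m)\ge0.9\qquad\text{whenever}\quad m\ge\frac{Cn}{\sqrt{d\log\log\log d}} .
\]
By \eqref{eq:subadd}, $\eps(\cP,n,m)\ge c\min\{1,m\sqrt{d\log\log\log d}/n\}$ for all $n\ge d^3$ and $m\ge1$.
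\end{theorem}

The idea is to make a $d$-dimensional family behave like an unstructured distribution on $Ld$ points, for a slowly growing $L$. The points form $L$ levels. Each level is an orthogonal basis of $\R^d$, much shorter than the one before. A prior kills a few points at random by making their probabilities negligible. As for discrete distributions in \cite{AGSV}, the verifier counts distinct points and checks that none is dead.

The difficulty is that killing a point moves $\theta$, and the coarser levels could detect this. We spread the move over many coordinates and hide it with the next lemma. It gives laws with different means that a Poisson observation can hardly distinguish.

\begin{lemma}\label{lem:hide}
For integers $K,r\ge2$ there is $\Gamma=(2r)^{CKr}$ with the following property. For each $v\in(0,1]$ there are probability measures $\nu_{v,\phi}$ on $[-1,1]$, indexed by $|\phi|\le v/\Gamma$, such that $\nu_{v,0}$ has mean zero and variance at most $v$, and
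\[
\int e^{sx}(x-\phi)^a\,\nu_{v,\phi}(dx)=\int e^{sx}x^a\,\nu_{v,0}(dx)\quad\text{for all integers } 0\le s\le K,\ 0\le a\le r .
\]
\end{lemma}

The noise that hides a shift at one level must itself be hidden from the coarser levels. This recursion limits us to $L\asymp\log\log\log d$ levels.

\section{Discussion on sample amplification versus learning}\label{sec:disc}

In an exponential family the sets $\{p_\theta>p_{\theta'}\}$ are half-spaces in $T$. The minimum distance estimator therefore has expected total variation error $O(\sqrt{d/n})$ \cite{DL}, and $O(d)$ samples suffice to add one more. For products of one-parameter families, $O(\sqrt d)$ samples suffice. In general there is no such saving.

\begin{theorem}\label{thm:linear}
For $s\ge2$ and $d=3s-2$, there is a $d$-dimensional exponential family with $\eps(\cP,n,1)=1$ for all $n<s$.
\end{theorem}

The family is polynomial regression with Gaussian noise. The argument is of the same linear-algebraic kind as those in \cite[Theorem 7.2]{AGHSV} and \cite{BCM}, whose classes are not exponential families. Thus, in the worst case over exponential families, adding one sample and learning both take $\Theta(d)$ samples. Only a factor $\log d$ later, Theorem~\ref{thm:main} already allows order $\sqrt{d\log d}$ additional samples.

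\appendix
\section{Proofs of the main theorems}

\subsection{Proof of Proposition~\ref{prop}}

Let $V$ be the span of $1$ and the coordinates of $T$, so $\dim V\le k:=d+1$. Define
\[
\cC=\Big\{f\in V:\int e^fd\mu\le1\Big\},\qquad \cC_1=\Big\{f\in V:\int e^fd\mu=1\Big\}.
\]
The set $\cC$ is closed and convex. Write the true distribution as $P=e^{f_*}\mu$ with $f_*\in\cC_1$, and put
\[
h^2(f)=\E_P\big(e^{(f-f_*)/2}-1\big)^2,\qquad\omega(g)=\E_P\min\{g^2,1\},\qquad\psi(u)=\tanh(u/4).
\]
Since $|e^{u/2}-1|\ge(1-e^{-1/2})\min\{|u|,1\}$ and $\sqrt\omega$ is subadditive,
\begin{equation}\label{eq:omega}
\omega(f-f')\le14\big(h^2(f)+h^2(f')\big).
\end{equation}
In case (c), $Z=(1,Z_\theta)$ is an orthonormal basis of $V$ in $L^2(P)$. After multiplying $M$ by $3$, we may assume $\E_P\|Z\|_2^3\le M$. Note that $M\ge d^{3/2}$. The next two lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:env}
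Every nonempty compact subset $B$ of a space of dimension at most $k$ has a \emph{spanner}: at most $k$ elements $g_j\in B$ such that each $g\in B$ equals $\sum_jc_jg_j$ with all $|c_j|\le1$.

Now let $B\subseteq V$ be closed and contain $0$, let $\omega\le\delta$ on $B$, and put $w(x)=\sup_{g\in B}|g(x)|$. Then:
\begin{enumerate}
\item[(i)] $\E_P\min\{w,1\}^2\le k^2\delta$;
\item[(ii)] if $B$ is convex, then $P(w>4k^2)\le2\delta$;
\item[(iii)] in case (c), if $\delta<1/(8M^2)$, then $\E_Pg^2\le2\delta$ for all $g\in B$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:dev}
For $X^n\sim P^{\otimes n}$, let
\[
W=\sup_{g\in V}\Big\{\Big|\sum_i\psi(g(X_i))-n\E_P\psi(g)\Big|-\frac{n\,\omega(g)}{112}\Big\}\ge0.
\]
Then $\Prob(W>C(D+u))\le e^{-u}$ for all $u\ge0$. In case (c), the same holds with $d$ in place of $D$.
\end{lemma}

\paragraph{Step 1: a basic inequality.} For $a,b>0$,
\[
\frac{a-b}{a+b}-\frac{a-b}2=\frac{(b-1)^2-(a-1)^2}{2(a+b)}\ge-5(a-1)^2 .
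\]
This is clear if $a+b\ge1/2$. Otherwise the left side is at least $-5/4$, while $(a-1)^2\ge1/4$.

For $f'\in\cC_1$ and $f\in\cC$, take $a=e^{(f'-f_*)/2}$ and $b=e^{(f-f_*)/2}$. Then $\psi(f'-f)=(a-b)/(a+b)$, $\E_Pa=1-h^2(f')/2$ and $\E_Pb\le1-h^2(f)/2$. Hence $\E_P\psi(f'-f)\ge\frac14h^2(f)-\frac{21}4h^2(f')$. Together with \eqref{eq:omega}, this gives, for all such $f',f$ simultaneously,
\begin{equation}\label{eq:key}
\sum_i\psi\big((f'-f)(X_i)\big)\ge\frac n8h^2(f)-6nh^2(f')-W .
\end{equation}
Let $W_1,W_2$ be the values of $W$ on the first two batches.

\paragraph{Step 2: the pilot.} On the first batch, let $f_0$ minimize
\[
\Upsilon(f)=\sup_{f'\in\cC_1}\sum_i\psi\big((f'-f)(X_i)\big)
\]
over $\cC_1$, to within $1$. Since $\psi$ is odd, \eqref{eq:key} gives $\Upsilon(f_*)\le W_1$ and $\Upsilon(f_0)\ge\frac n8h^2(f_0)-W_1$. So
\begin{equation}\label{eq:pilot}
nh^2(f_0)\le16W_1+8 .
\end{equation}
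Let $P_0=e^{f_0}\mu$, with mass function $p_0$.

\paragraph{Step 3: a convex confidence set.} On the second batch, define
\[
\cL(f)=\sum_i\log\frac{1+e^{(f_0-f)(X_i)/2}}2,\qquad B=\{f-f_0:\ f\in\cC,\ \cL(f)\le6k\}.
\]
The function $\cL$ is convex and $\cL(f_0)=0$. Thus $B$ is closed, convex and contains $0$, and
\begin{equation}\label{eq:t}
f_*-f_0\in tB,\qquad\text{where } t=\max\{1,\cL(f_*)/(6k)\}.
\end{equation}
Since $\E_Pe^{(f_0-f_*)/2}\le1$, we have $\E e^{\cL(f_*)}\le1$. Therefore $\E e^{6t}\le C$ and $\Prob(t>1)\le e^{-6k}$.

The inequality $\log y\ge1-1/y$ gives $\cL(f)\ge\sum_i\psi((f_0-f)(X_i))$. By \eqref{eq:omega}, \eqref{eq:key} and \eqref{eq:pilot}, the quantity $\delta=\sup_{g\in B}\omega(g)$ satisfies
\begin{equation}\label{eq:delta}
n\delta\le C(k+W_1+W_2).
\end{equation}
By Lemma~\ref{lem:dev}, both $n\delta$ and $nh^2(f_0)$ have $L^4$ norm at most $CD$, and at most $Cd$ in case (c).

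\paragraph{Step 4: the estimator.} Let $w=\sup_{g\in B}|g|$, and partition $\cX$ into
\[
S_1=\{w\le1\},\qquad S_2=\{1<w\le4k^2\},\qquad S_3=\{w>4k^2\}.
\]
Lemma~\ref{lem:env} gives $P(S_2)\le k^2\delta$ and $P(S_3)\le2\delta$. Choose a spanner $(g_j)$ of the closure of the bounded set $\{g\mathbf 1_{S_2}:g\in B\}$. For a batch $X^n$, let $N=\sum_i\mathbf 1_{S_2}(X_i)$ and
\[
Y=\Big(N,\ \Big(\Big\lfloor10k^2\sum_ig_j(X_i)\Big\rfloor\Big)_j\Big).
\]
Let $Y,Y'$ be its values on the last two batches, and put $\hat p_y(x)=P_0^{\otimes n}(X_1=x\mid Y=y)$. The estimator is
\[
q=p_0\ \text{ on }S_1,\qquad q=\sqrt{\hat p_Y\,\hat p_{Y'}}\ \text{ on }S_2,\qquad q=0\ \text{ on }S_3 .
\]

Condition on the first two batches, and let $\tilde p_y$ be as in Lemma~\ref{lem:two}. Merge the points outside $S_2$ into a single symbol. The likelihood ratio of $P$ to $P_0$ for the merged batch is $\exp\sum_i((f_*-f_0)\mathbf 1_{S_2})(X_i)$ times a function of $N$. By \eqref{eq:t}, $(f_*-f_0)\mathbf 1_{S_2}=\sum_jc_jg_j$ with $|c_j|\le t$. So on each level set of $Y$, the log-likelihood ratio varies by at most $\beta:=t/(10k)$. Consequently
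\begin{equation}\label{eq:approx}
e^{-\beta}\tilde p_y\le\hat p_y\le e^{\beta}\tilde p_y\quad\text{on }S_2 .
\end{equation}
Given $N$, each other coordinate of $Y$ takes at most $1+80k^4N$ values. Also $\E N\le k^2n\delta$ and $H(N)\le1+\log(1+\E N)$. By Jensen's inequality,
\begin{equation}\label{eq:entropy}
H(Y)\le Ck\log\big(2k(1+n\delta)\big).
\end{equation}

\paragraph{Step 5: proof of (a).} We bound the risk on each part, still conditionally on the first two batches. The part $S_3$ contributes $P(S_3)\le2\delta$.

On $S_1$ we have $|f_*-f_0|\le t$, so $(p_0-p)^2/p\le4e^t(\sqrt{p_0}-\sqrt p)^2$. This part contributes at most $4e^th^2(f_0)$.

On $S_2$, put $\tilde q=\sqrt{\tilde p_Y\tilde p_{Y'}}$, so that $\E\tilde q^2=p^2$. By \eqref{eq:approx}, $|q-\tilde q|\le(e^\beta-1)\tilde q$. By Lemma~\ref{lem:two}, this part contributes at most
\[
2(e^\beta-1)^2P(S_2)+\frac{4H(Y)}n\le2e^{2t}\delta+\frac{4H(Y)}n .
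\]
Now average over the first two batches. Cauchy--Schwarz and Step 3 bound the terms involving $t$ by $CD/n$. Jensen's inequality and \eqref{eq:entropy} give $\E H(Y)\le CD$. This proves (a).

\paragraph{Step 6: proof of (b).} The statistic $Y$ takes at most $J=(n+1)(1+80k^4n)^k$ values. With probability at least $1-5e^{-6k}\ge1-e^{-d}$, all of the following hold: $W_1,W_2\le CD$; $t=1$; and the observed values of $Y$ and $Y'$ each have conditional probability at least $e^{-6k}/J$.

On $S_2$ we have $q\ge e^{-\beta}\min\{\tilde p_Y,\tilde p_{Y'}\}$. On the above event, Lemma~\ref{lem:two} and Pinsker's inequality therefore give
\[
1-\sum_xq(x)\le2h(f_0)+2\delta+\beta+\|\tilde p_Y-p\|_1+\|\tilde p_{Y'}-p\|_1\le\frac1{10}+C\sqrt{\frac{k\log(2kn)}n}
\]
for $n\ge D$. This is at most $1/2$ when $n\ge CD$.

\paragraph{Step 7: proof of (c).} The part $S_1$ now contributes at most $Cd/n$ in expectation. Since $(q-p)^2\le q^2+p^2$, \eqref{eq:approx} shows that $S_2\cup S_3$ contributes at most $2e^tP(w>1)$.

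If $\delta<1/(8M^2)$, then $w\le\sqrt{2\delta}\,\|Z\|_2$ by Lemma~\ref{lem:env}(iii), and so $P(w>1)\le M(2\delta)^{3/2}\le\delta$. In all cases, therefore, $P(w>1)\le\delta+(8M^2\delta)^2$. By Cauchy--Schwarz, the expected contribution is at most $C(d/n+M^4d^2/n^2)\le Cd/n$. \qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:moment}}

\paragraph{Reduction to finite sample spaces.} For a dominated class on a standard Borel space, $\eps$ is the supremum of its values over finite subclasses. This is part of Le Cam's randomization criterion; see \cite[Chapter 6]{Tor}.

Fix a finite subfamily, and take one of its members as the base measure. Let $T^{(j)}$ be $T$ rounded to the grid $j^{-1}\mathbb Z^d$ if $\|T\|_2\le j$, and zero otherwise. We have $e^{\theta^\top T^{(j)}}\le1+e^{\sqrt d\|\theta\|_2}e^{\theta^\top T}$. By dominated convergence, the distributions generated by $T^{(j)}$ converge in total variation to the given ones, so the values of $\eps$ converge. In Theorem~\ref{thm:moment} the moments up to order three also converge, so the hypothesis eventually holds with $2M$.

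The statistic $T^{(j)}$ is sufficient for the family it generates and takes finitely many values. We may therefore assume that $\cX$ is finite and all mass functions are positive. For a product, do this in each factor.

\paragraph{Normalizing the estimator.} Consider one factor, of dimension $d$. Put $\Delta=D$ for Theorem~\ref{thm:main} and $\Delta=d$ for Theorem~\ref{thm:moment}. For the estimator $q$ of Proposition~\ref{prop}, let $s=\sum_xq(x)$ and $\rho=\sum_x(q-p)^2/p$. Call a run of the estimator \emph{successful} if $s\ge1/2$. In that case
\[
\chi^2(q/s\,\|\,p)=\big(\rho-(s-1)^2\big)/s^2\le4\rho .
\]
Since $(s-1)^2\le\rho$, a run fails with probability at most $4\E\rho$.

Let $n_0=\lceil CD\rceil$ be a batch size for which Proposition~\ref{prop}(b) holds. Using disjoint parts of the first half of the data, make one run with batch size $\lfloor n/16\rfloor\ge n_0$. Then make $\lfloor n/(16n_0)\rfloor$ runs with batch size $n_0$. Let $\widehat P$ be $q/s$ for the first successful run.

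The first run has $\E\rho\le C\Delta/n$, and the others have $\E\rho\le C$. The runs are independent, and each fails with probability at most $e^{-d}$. Hence
\[
\E\big[\chi^2(\widehat P\|P);\ \text{some run succeeds}\big]\le\frac{C\Delta}n\Big(1+C\sum_{i\ge0}e^{-di}\Big)\le\frac{C\Delta}n ,
\]
\[
\Prob(\text{all runs fail})\le e^{-cn/\log(2d)}\le\frac{C\log^2(2d)}{n^2}\le\frac{C\Delta}{n^2}.
\]
Do this in every factor, and let $x=\frac mn(\sum_j\Delta_j)^{1/2}$. Lemma~\ref{lem:shuffle} gives $\eps\le C(x+x^2)$. Since also $\eps\le1$, we get $\eps\le Cx$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We construct a family of dimension $d+1$, which suffices after relabelling $d$. All $o(\cdot)$ terms refer to $d\to\infty$ and are uniform in $n\ge d^3$.

\paragraph{Step 1: the family.} Set
\begin{gather*}
L=\lfloor\tfrac14\log\log\log d\rfloor,\qquad N=Ld,\qquad K=\Big\lceil\frac{12\log d}{\log\log d}\Big\rceil,\qquad r=8^L,\\
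\sigma=d^{-12/r},\qquad\kappa=d^{-1/3},\qquad\tau=3\log d,\qquad v_\ell=d^{-4^{\ell-L-1}}\quad(1\le\ell\le L).
\end{gather*}
Thus $v_{\ell+1}=v_\ell^4$ and $v_L=d^{-1/4}$. Since $r\le\log\log d$, the number $\sigma$ is smaller than any fixed power of $1/\log d$. Let $\Gamma$ be as in Lemma~\ref{lem:hide}. We have $32^L\le(\log\log d)^{0.87}$, so $\log\Gamma$ and $L\log(1/\sigma)$ are both $o(4^{-L}\log d)$. Hence
\begin{equation}\label{eq:budget}
\Gamma\sigma^{-L}\log d\le1/v_1 .
\end{equation}

Choose orthogonal $d\times d$ matrices $U_1,\dots,U_L$ such that, for $\ell\ne a$, all entries of $R_{\ell a}=U_\ell U_a^\top$ are at most $d^{-1/3}$ in absolute value. Independent Haar matrices have this property with probability $1-o(1)$.

The sample space consists of $N$ \emph{sites} $i=(\ell,j)\in[L]\times[d]$ and one extra point $*$. We call $\ell$ the level of the site; larger levels are \emph{finer}. For $(\theta,\theta_0)\in\R^d\times\R$, the probability of site $(\ell,j)$ is proportional to $e^{f_{\ell j}}$, where $f_\ell=\sigma^\ell U_\ell\theta\in\R^d$. The probability of $*$ is proportional to $e^{\theta_0}$. We take $\theta_0=\log n$.

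Let $\Lambda=\sum_ie^{f_i}$ and $n\le n'\le2n$. Among $n'$ samples, the number that fall on sites is $\mathrm{Bin}(n',\Lambda/(n+\Lambda))$, which is within $4\Lambda^2/n$ of $\Poi(n'\Lambda/n)$ in total variation. So the vector of site counts is within $4\Lambda^2/n$ of $\bigotimes_i\Poi(\frac{n'}ne^{f_i})$. These counts are sufficient, so we may regard an amplifier as a randomized function of them, defined arbitrarily when their sum exceeds $n$.

\paragraph{Step 2: the prior.} Let $B_i\sim\mathrm{Bern}(\kappa)$ be independent, and put $b_i=-\tau(B_i-\kappa)$. The sites in $\cD=\{i:B_i=1\}$ are \emph{dead}. For $\ell=L,L-1,\dots,1$ in turn, define vectors in $\R^d$ as follows.
\begin{itemize}
\item Let $\phi_\ell$ be $\sum_{a>\ell}\sigma^{\ell-a}R_{\ell a}\gamma_a$, with each coordinate clipped to $[-v_\ell/\Gamma,v_\ell/\Gamma]$.
\item Draw $F_{\ell j}\sim\nu_{v_\ell,\phi_{\ell j}}$ independently over $j$.
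\item Put $G_\ell=F_\ell-\phi_\ell$ and $\gamma_\ell=G_\ell+b_\ell$.
\end{itemize}
Finally set $\theta=\sum_a\sigma^{-a}U_a^\top\gamma_a$.

By Lemma~\ref{lem:hide}, given the finer levels, the coordinates of $\gamma_a$ are independent and centered. They are bounded by $\tau+2$ and have variance at most $v_a+\tau^2\kappa\le2v_a$. The entries of $R_{\ell a}$ are at most $d^{-1/3}$, and $\sqrt{v_a}\ge d^{-1/8}$. So Bernstein's inequality shows that the event
\[
\cG=\big\{\|R_{\ell a}\gamma_a\|_\infty\le C\sqrt{v_a\log d}\ \text{ for all }\ell\ne a\big\}
\]
has probability at least $1-d^{-10}$.

On $\cG$ no clipping occurs, because \eqref{eq:budget} gives
\[
\sum_{a>\ell}\sigma^{\ell-a}C\sqrt{v_a\log d}\le CL\sigma^{-L}v_\ell^2\sqrt{\log d}\le v_\ell/\Gamma .
\]
On $\cG$, therefore, $f_\ell=\sum_a\sigma^{\ell-a}R_{\ell a}\gamma_a$ can be written as
\begin{equation}\label{eq:tri}
f_\ell=F_\ell+b_\ell+\sum_{a<\ell}\sigma^{\ell-a}R_{\ell a}\gamma_a .
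\end{equation}
It follows that on $\cG$,
\begin{equation}\label{eq:rates}
|f_i+\tau B_i|\le2\quad\text{for every site }i.
\end{equation}
In particular $\Lambda\le e^2N$, and the Poisson approximation of Step 1 has error $o(1)$.

From now on \emph{define} $f$ by \eqref{eq:tri}, and let $X_i\sim\Poi(e^{f_i})$ be conditionally independent. Then $(B,X)$ is within $o(1)$ of the joint law of $B$ and the amplifier's input.

\paragraph{Step 3: hiding the shifts.} Go through the sites one at a time, from level $1$ to level $L$. At site $(\ell,j)$, replace the pair $(F_{\ell j},G_{\ell j})$ by $(\xi,\xi)$, with a fresh $\xi\sim\nu_{v_\ell,0}$. Keep the definitions $\gamma=G+b$ and \eqref{eq:tri}. The replacement preserves the conditional mean and variance of $G_{\ell j}$. So in every intermediate model $\cG$ has probability at least $1-d^{-10}$ and implies \eqref{eq:rates}. We claim that each replacement changes the law of $(B,X)$ by at most $2d^{-10}$.

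Condition on $B$ and on all other pairs. Their joint law is the same before and after the replacement. The coarser levels have already been replaced, so they carry no information about the current pair $(F,G)$. Its conditional law is thus that of $(x,x-\phi)$ with $x\sim\nu_{v_\ell,\phi}$, where $\phi=\phi_{\ell j}$ before the replacement and $\phi=0$ after it. The counts that depend on $(F,G)$ have law
\[
\Poi(e^{u+F})\otimes Q_G,\qquad Q_G=\bigotimes_{i\text{ finer}}\Poi(e^{u_i+\alpha_iG}).
\]
Here $u$ and $u_i$ are fixed by the conditioning, and $\|\alpha\|_2\le2\sigma$. Outside an event of probability $d^{-10}$, all of $u,u_i$ are at most $3$. Assume this.

Expand $\Poi(\lambda)$ as a power series in $\lambda$. The coefficient of $\lambda^s$ has $\ell_1$ norm $2^s/s!$. So for $|F|\le1$, the law $\Poi(e^{u+F})$ is within $C^K/K!\le d^{-11}$ in $\ell_1$ of a polynomial of degree $K$ in $e^F$.

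For complex $\lambda$, the $\ell_1$ norm of $\Poi(\lambda)$ is $e^{|\lambda|-\operatorname{Re}\lambda}$. Also $|e^z|-\operatorname{Re}e^z\le e|z|^2/2$ for $|z|\le1$. Hence $\|Q_G\|_1\le C$ for complex $|G|\le1/(2\sigma)$. By Cauchy's estimates, for $|G|\le2$ the law $Q_G$ is within $C(4\sigma)^r\le d^{-11}$ in $\ell_1$ of a polynomial of degree $r$ in $G$.

By Lemma~\ref{lem:hide}, the expectation of the product of these two polynomials does not depend on $\phi$. The claim follows.

Let $\mathbb Q$ be the model after all $N$ replacements. The law of $(B,X)$ under $\mathbb Q$ is within $o(1)$ of the original one. Under $\mathbb Q$, the variables $F$ and $G$ are independent of $B$.

\paragraph{Step 4: new sites include dead ones.} Fix an amplifier. Call a site \emph{new} if it occurs in the output but not in the input. Let $\cA$ consist of the first $\lceil\sqrt N\rceil$ new sites, with $\cA=\emptyset$ if there are fewer. We show that $E_0=\{\cA\neq\emptyset,\ \cA\cap\cD=\emptyset\}$ has probability $o(1)$.

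Work under $\mathbb Q$, and switch $B_i$ from $0$ to $1$ with everything else fixed. This multiplies the prior weight by at least $\kappa$. It lowers $f_i$, which makes $X_i=0$ more likely. Its only other effect is to shift the finer log-rates by a vector $z$ with $\|z\|_2\le2\tau\sigma$.

Let $\Xi_i$ be the likelihood ratio of the finer counts, after the switch against before. Put $y=1/(2\tau\sigma)\ge20\log d$. If the unswitched rates $\lambda_{i'}$ are at most $e^2$, then
\[
\E\,\Xi_i^{-y}=\exp\sum_{i'}\lambda_{i'}\big(e^{-yz_{i'}}-1+y(e^{z_{i'}}-1)\big)\le\exp\big(2e^2y^2\|z\|_2^2\big)\le C .
\]
Hence $\mathbb Q(B_i=0,\ \Xi_i<1/e)\le d^{-10}+Ce^{-y}\le2d^{-10}$. The set $\cA$ is a randomized function of $X$, and $i\in\cA$ implies $X_i=0$. Therefore
\[
\mathbb Q(\cA\cap\cD=\{i\})\ge\frac\kappa e\Big(\mathbb Q(i\in\cA,\ \cA\cap\cD=\emptyset)-2d^{-10}\Big).
\]
The events on the left are disjoint. Summing over $i$ gives $1\ge\frac\kappa e(\sqrt N\,\mathbb Q(E_0)-2Nd^{-10})$. Since $\kappa\sqrt N\ge d^{1/6}$, we get $\mathbb Q(E_0)=o(1)$. By Steps 2 and 3, $E_0$ also has probability $o(1)$ in the original model.

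\paragraph{Step 5: the verifier.} Return to the original model, and let $m=\lceil C_0n/\sqrt N\rceil\le n$. Let $O$ be the number of distinct sites in a dataset. For independent $\Poi(\eta e^{f_i})$ counts, $O$ has variance at most $N/4$ and mean $\mu_\eta=\sum_i(1-\exp(-\eta e^{f_i}))$.

With probability $1-o(1)$, \eqref{eq:rates} holds and at least $N/2$ sites are alive. For $\eta=1+m/n$ we then have $\mu_\eta-\mu_1\ge cNm/n\ge21\sqrt N$, provided $C_0$ is a large enough absolute constant.

The verifier accepts if no dead site occurs and $O\ge\mu_1+11\sqrt N$. Dead sites have $e^{f_i}\le e^2d^{-3}$. By Chebyshev's inequality, a true sample of size $n+m$ is accepted with probability at least $1-1/400-o(1)$.

The amplifier's input has $O\le\mu_1+10\sqrt N$ with probability at least $1-1/400-o(1)$. In that case, acceptance of the output implies $E_0$. So the output is accepted with probability at most $1/400+o(1)$. Averaging over the prior gives $\eps(\cP,n,m)\ge0.9$, and monotonicity in $m$ completes the proof. \qed

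\subsection{Proof of Theorem~\ref{thm:linear}}

Let a sample be $(u,v)$, where $u$ is uniform on $[0,1]$, $v\mid u\sim\mathcal N(\varphi(u),1)$, and $\varphi$ is a polynomial of degree less than $s$. The density is proportional to $e^{-v^2/2}\exp(v\varphi(u)-\varphi(u)^2/2)$. These laws form an exponential family with the $3s-2$ statistics $vu^j$ $(0\le j<s)$ and $u^j$ $(1\le j\le2s-2)$. Give $\varphi$ independent $\mathcal N(0,\tau^2)$ coefficients.

The verifier accepts if the first coordinates are pairwise at least $\alpha$ apart and $|v-\varphi(u)|\le1/\alpha$ at every point. True samples are accepted with probability tending to $1$ as $\alpha\to0$, uniformly in $\varphi$.

Among $n+1$ points separated in this way, one has $|u'-u_i|\ge\alpha/2$ for all $n$ inputs $u_i$. Take the first such point $(u',v')$ of the output. The polynomial $\pi(u)=\prod_{i\le n}(u-u_i)$ has degree less than $s$, coefficient norm at most $2^n$, and $|\pi(u')|\ge(\alpha/2)^n$.

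The data reveal nothing about the component of $\varphi$ along $\pi$. So given the data, the output and the orthogonal component, $\varphi(u')$ is Gaussian with standard deviation at least $\tau(\alpha/4)^n$. The output is therefore accepted with probability at most $2/(\alpha\tau(\alpha/4)^n)$. Let $\tau\to\infty$, and then $\alpha\to0$. \qed

\section{Proofs of the main lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:env}}

Choose a basis of the span of $B$ from among the elements of $B$, with the largest absolute determinant. By Cramer's rule it is a spanner.

For (i) and (ii) we may assume that $B$ is compact, by intersecting it with growing balls and taking monotone limits. Then $w\le\sum_j|g_j|$, and Minkowski's inequality gives (i).

For (ii), let $g=k^{-1}\sum_j\xi_jg_j$, with independent $\xi_j$ uniform on $[0,1]$. Then $g\in B$, since $B$ is convex and contains $0$. If $w(x)>4k^2$, then $|g_j(x)|>4k$ for some $j$. Given the other coefficients, $g(x)$ is uniform on an interval of length more than $4$. So $|g(x)|>1$ with probability at least $1/2$, and $\delta\ge\E\,\omega(g)\ge\frac12P(w>4k^2)$.

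For (iii), write $g=a^\top Z$, so that $\E_Pg^2=\|a\|_2^2$. Then $\omega(g)\ge\E_Pg^2-\E_P|g|^3\ge\|a\|_2^2-M\|a\|_2^3$. Since $\omega$ is nondecreasing along rays, $\omega(g)\ge\frac12\min\{\|a\|_2^2,1/(4M^2)\}$. This gives (iii). \qed

\subsection{Proof of Lemma~\ref{lem:dev}}

Let $S(\delta)$ be the supremum of $|\sum_i\psi(g(X_i))-n\E_P\psi(g)|$ over $B_\delta=\{g\in V:\omega(g)\le\delta\}$.

We use the following maximal inequality \cite[Corollary 5.1]{CCK}. Suppose a class of functions has envelope $F\le1$, covering numbers at most $(A_0/\eta)^v$ at radius $\eta\|F\|_{L^2(Q)}$ in every $L^2(Q)$, and second moments at most $\delta\le\E_PF^2$. Here $A_0\ge e$, $v\ge1$ and $0<\eta\le1$. Then the expected supremum of its centered sums is at most
\[
C\big(\sqrt{n\delta H}+H\big),\qquad H=v\log\big(A_0\|F\|_{L^2(P)}/\sqrt\delta\big).
\]

The functions $\psi\circ g$ are monotone transforms of a space of dimension at most $k$. They form a VC-subgraph class, so the covering bound holds with $A_0\le C$ and $v\le Ck$ \cite[Theorem 2.6.7, Lemmas 2.6.15 and 2.6.18]{vdVW}. Also $|\psi(u)|\le\min\{|u|,1\}$.

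For $\delta\le1$, take $F=\min\{1,\sqrt\delta+\sup_{g\in B_\delta}|g|\}$. By Lemma~\ref{lem:env}(i), $\|F\|_{L^2(P)}\le(k+1)\sqrt\delta$, so $H\le CD$. Since $B_\delta=B_1$ for $\delta>1$, we obtain for all $\delta>0$
\begin{equation}\label{eq:mean}
\E S(\delta)\le n\delta/4000+CD .
\end{equation}

Now consider case (c). If $\delta<1/(8M^2)$, then symmetrization, the contraction principle and Lemma~\ref{lem:env}(iii) give $\E S(\delta)\le C\sqrt{n\delta k}$. If $\delta\ge1/(8M^2)$, the hypothesis on $n$ makes the last term of \eqref{eq:mean} at most $n\delta/4000$. So $\E S(\delta)\le n\delta/2000+C\Delta$, where $\Delta=D$ in general and $\Delta=d$ in case (c).

By Talagrand's inequality \cite[Chapter 12]{BLM}, with probability at least $1-e^{-s}$,
\[
S(\delta)\le2\E S(\delta)+C\big(\sqrt{n\delta s}+s\big)\le n\delta/500+C(\Delta+s).
\]
Apply this with $\delta=2^j/n$ and $s=u+j+1$ for all $j\ge0$. The total failure probability is at most $e^{-u}$. If $2^{j-1}<n\omega(g)\le2^j$ with $j\ge1$, the deviation at $g$ is at most
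\[
2^j/500+C(\Delta+u+j+1)\le n\omega(g)/112+C'(\Delta+u)
\]
for an absolute constant $C'$. If $n\omega(g)\le1$, use $j=0$. \qed

\subsection{Proof of Lemma~\ref{lem:hide}}

Let $J=(K+1)(r+1)$, and let $\nu_{v,0}$ be the mixture of a point mass at $0$, with weight $1-v$, and the uniform law on $\{i/J:|i|\le J\}$, with weight $v$. Put $\zeta(z)=\int e^{zx}\nu_{v,0}(dx)$. We look for
\[
\nu_{v,\phi}=\nu_{v,0}+\sum_{0\le i<J}\pi_i\,\delta_{i/J},\qquad\text{and write }\ \Pi(y)=\sum_i\pi_iy^i .
\]
The quantity $\int e^{sx}(x-\phi)^a\nu_{v,\phi}(dx)$ is the $a$-th derivative at $z=s$ of $e^{-\phi(z-s)}(\zeta(z)+\Pi(e^{z/J}))$. So the required identities say that, for each $s=0,\dots,K$, the polynomial $\Pi$ agrees to order $r$ at $y_s=e^{s/J}$ with
\[
\Phi_s(y)=\big(e^{\phi(z-s)}-1\big)\zeta(z),\qquad z=J\log y .
\]
This Hermite interpolation problem has a unique solution of degree less than $J$, and it is real. With $\Omega(y)=\prod_s(y-y_s)^{r+1}$, Hermite's formula gives
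\[
\Pi(y)=\sum_{s=0}^K\frac1{2\pi\mathrm i}\oint_{|u-y_s|=1/(4J)}\frac{\Omega(u)-\Omega(y)}{u-y}\,\frac{\Phi_s(u)}{\Omega(u)}\,du .
\]

The nodes lie in $[1,e]$, and $|y_s-y_{s'}|\ge|s-s'|/J$. On the $s$-th circle we have $|z-s|\le1/2$, so $|\Phi_s(u)|\le|\phi|e^{K+1}$ for $|\phi|\le1$. On the same circle, using $s!(K-s)!\ge(K/2e)^K$ and $J\le4Kr$,
\[
|\Omega(u)|\ge\Big(\frac{s!\,(K-s)!}{(4J)^{K+1}}\Big)^{r+1}\ge(2r)^{-CKr}.
\]
The coefficients of the polynomial $y\mapsto(\Omega(u)-\Omega(y))/(u-y)$ have absolute sum at most $C^J$. Hence $\sum_i|\pi_i|\le|\phi|(2r)^{CKr}$.

With the constant in $\Gamma$ large enough, this is at most $v/(2J+1)$ whenever $|\phi|\le v/\Gamma$. So $\nu_{v,\phi}$ is nonnegative. The identity with $s=a=0$ shows that it has total mass one. \qed

\begin{thebibliography}{99}\small
\bibitem{AK} B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.} 74, 2008.
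\bibitem{AGHSV} B. Axelrod, S. Garg, Y. Han, V. Sharan and G. Valiant. On the statistical complexity of sample amplification. \emph{Ann. Statist.} 52:2767--2790, 2024. arXiv:2201.04315.
\bibitem{AGSV} B. Axelrod, S. Garg, V. Sharan and G. Valiant. Sample amplification: increasing dataset size even when learning is impossible. \emph{ICML}, 2020.
\bibitem{BCM} N. Bansal, M. C. Caro and G. Mahajan. Cloning is as hard as learning for stabilizer states. arXiv:2604.15269, 2026.
\bibitem{BB} Y. Baraud and L. Birg\'e. Rho-estimators revisited: general theory and applications. \emph{Ann. Statist.} 46, 2018.
\bibitem{BJ} R. F. Barber and L. Janson. Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. \emph{Ann. Statist.} 50, 2022.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximation of suprema of empirical processes. \emph{Ann. Statist.} 42, 2014.
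\bibitem{Csi} I. Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12, 1984.
\bibitem{DL} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem{FKMT} V. Feldman, S. Kale, M. Majid and K. Talwar. Data-dependent probability estimation via sample amplification. arXiv:2611.28399, 2026.
\bibitem{HT} M. Hayashi and V. Y. F. Tan. Minimum rates of approximate sufficient statistics. \emph{IEEE Trans. Inform. Theory} 64, 2018.
\bibitem{Hel} J. Helgeland. Additional observations and statistical information in the case of 1-parameter exponential distributions. \emph{Z. Wahrsch. Verw. Gebiete} 59:77--100, 1982.
\bibitem{LC74} L. Le Cam. On the information contained in additional observations. \emph{Ann. Statist.} 2:630--649, 1974.
\bibitem{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 1999.
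\bibitem{Mam} E. Mammen. The statistical information contained in additional observations. \emph{Ann. Statist.} 14:665--678, 1986.
\bibitem{Tor} E. Torgersen. \emph{Comparison of Statistical Experiments}. Cambridge University Press, 1991.
\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{WRB} L. Wasserman, A. Ramdas and S. Balakrishnan. Universal inference. \emph{Proc. Natl. Acad. Sci. USA} 117, 2020.
\bibitem{Wik} T. Wiklund. Information in additional observations of a non-parametric experiment that is not estimable. arXiv:2007.09691, 2020.
\bibitem{WY} Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory} 62, 2016.
\end{thebibliography}

\end{document}
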